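\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amssymb, paralist}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage[sort, numbers, compress]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Snaking of localized synchrony patterns for complex coupling\\ and chains of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study localized time-periodic solutions in chains of bistable Ginzburg--Landau oscillators with weak coupling $\eps c$, where $|c|=1$. Bergland, Bramburger, and Sandstede proved that these solutions snake on finite chains when $c=1$. We prove snaking for every $c$ with $\Re c\neq0$, for a range of $\eps$ that is independent of the length of the chain and covers the infinite lattice. The oscillator frequencies may depend on the amplitude at order $\eps$. The condition on $c$ is sharp. For $c=\pm\rmi$, an exact identity rules out snaking on finite chains and also rules out the isolas that had been predicted there. We show that these isolas do exist on the infinite lattice.
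\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

If each unit in a chain can either rest or oscillate stably, then a block of neighboring units may oscillate with a common frequency while the others stay almost at rest. Such localized synchrony patterns were computed for chains of mechanical oscillators in \cite{pap}. A basic model for them is
\begin{equation}\label{i:model}
\dot Z_n = f(|Z_n|,\mu,\eps)Z_n+\eps c\,(Z_{n+1}-2Z_n+Z_{n-1}),\qquad Z_n\in\C,\quad |c|=1,\quad 0<\eps\ll1,
\end{equation}
where $f=\lambda+\rmi\omega$ is bistable for $0<\mu<1$. The coupling is called dissipative if $c=1$ and conservative if $c=\pm\rmi$. A branch of patterns snakes if it moves back and forth across the bistability interval and gains one oscillating node on each side per round trip. A closed branch is called an isola.

For real lattice equations, snaking and isolas were computed in \cite{td} and established for weak coupling in \cite{bs} on the infinite lattice and in \cite{tbs} on rings. These results concern the real reduction of \eqref{i:model}, which is available when $c$ is real and $\omega$ does not depend on the amplitude. The work closest to ours is that of Bergland, Bramburger, and Sandstede \cite{bbs}. Their Theorem~2.1 gives snaking on a chain of fixed finite length when $c=1$ and $\omega=\omega_0(\mu)+\cO(\eps^2)$. Their Statement~2.2, which they support by formal arguments, predicts isolas for $c=\rmi$. Other values of $c$ are not treated there.

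We ask which coupling constants lead to snaking, and whether long chains require weaker coupling than short ones. Informally, the answers are as follows.
\begin{compactenum}[(1)]
\item If $\Re c\neq0$, then all sufficiently wide on-site patterns in the family we construct lie on one snaking branch, and the same holds for off-site patterns if $\Re c>0$. The admissible range of $\eps$ does not depend on the length $N\leq\infty$ of the chain. If $|\Im c|\leq|\Re c|$, the branch starts with a single oscillating node.
\item The frequencies of the stable and unstable oscillations may differ at order $\eps$. For $c=1$, we obtain the optimal bound on this difference.
\item If $c=\pm\rmi$ and $\omega$ is independent of the amplitude, then finite chains support neither snaking nor the isolas of \cite[Statement~2.2]{bbs}. The isolas exist when $N=\infty$.
\end{compactenum}

We take the splitting into core and far field and the scalings near $\mu=0,1$ from \cite{bbs}; continuation from the uncoupled limit goes back to \cite{ma}. The new difficulty lies in the phases. For nonreal $c$ they are not small, and they vary along the branch. We describe them by an interval map whose attracting fixed point is selected at the edge of the pattern. Selection of wavenumbers by boundaries, and monotonicity of phase differences, are known features of chains of phase oscillators \cite{ke,re}. For real $c$ the fixed point is neutral, and uniformity in $N$ needs a separate argument.

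The results are stated in \S\ref{s:2}. We prove the snaking theorem in \S\ref{s:3}, treat conservative coupling in \S\ref{s:4}, and list what remains open in \S\ref{s:5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Results: Branches of localized synchrony patterns}\label{s:2}

\subsection{Model system}

Solutions of \eqref{i:model} of the form $Z_n=\rme^{\rmi\rho t}z_n$ satisfy, with $r_n:=|z_n|$,
\begin{equation}\label{e:alg}
0=\big(\lambda(r_n,\mu)+\rmi\omega(r_n,\mu,\eps)-\rmi\rho\big)z_n+\eps c\,(z_{n+1}-2z_n+z_{n-1}),\qquad 1\leq n\leq N.
\end{equation}
We impose $z_0=z_2$ for \textbf{on-site} and $z_0=z_1$ for \textbf{off-site} patterns. As in \cite{bbs}, we set $z_{N+1}=z_N$ if $N<\infty$. If $N=\infty$, we require $z_n\to0$. Sequences are measured in the supremum norm, and we identify $z$ with $\rme^{\rmi\gamma}z$ for $\gamma\in\R$. A \textbf{regular branch} is a smooth embedded curve of solutions $(z,\rho,\mu)$ that contains all solutions sufficiently close to any of its interior points.

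Our first hypothesis is the bistability assumption of \cite{bbs}, with its genericity conditions written out.

\begin{hyp}\label{h:1}
The function $\lambda$ is smooth and even in $r$. Writing $\lambda(r,\mu)=-\ell(\mu)+r^2\Lambda(r,\mu)$, we have $\ell>0$ on $(0,1]$ and the following.
\begin{compactitem}
\item For $0<\mu<1$, the positive roots of $\lambda$ are $r_-(\mu)<r_+(\mu)$, and $\lambda_r(r_-,\mu)>0>\lambda_r(r_+,\mu)$. The functions $r_\pm$ extend continuously to $[0,1]$.
\item At $\mu=0$, we have $\ell(0)=r_-(0)=0$, $\ell'(0)>0$, $\Lambda_0:=\Lambda(0,0)>0$, $r_+(0)>0$, and $\lambda_r(r_+(0),0)<0$.
\item At $\mu=1$, we have $r_\pm(1)=1$, $\lambda_r(1,1)=0$, $A:=-\lambda_\mu(1,1)>0$, and $B:=-\frac12\lambda_{rr}(1,1)>0$.
\end{compactitem}
\end{hyp}

\begin{hyp}\label{h:2}
We have $\omega(r,\mu,\eps)=\omega_0(\mu)+\eps\omega_1(r,\mu,\eps)$, where $\omega_0$ and $\omega_1$ are smooth.
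\end{hyp}

We define the amplitude ratio and the frequency mismatch by
\[
q(\mu):=\frac{r_-(\mu)}{r_+(\mu)},\qquad \Delta(\mu):=\omega_1(r_-(\mu),\mu,0)-\omega_1(r_+(\mu),\mu,0).
\]
The hypothesis on $\omega$ in \cite{bbs} is $\omega_1=\cO(\eps)$, which gives $\Delta\equiv0$.

\subsection{Snaking branches for nonconservative coupling}

Let $[k;s]$ denote the amplitude profile with $k$ entries equal to $r_+(\mu)$, followed by one entry $s$ and then by zeros. For $k\geq1$, let $\Gamma^k$ be the path of points $([k;s],\mu)$ that follows $s=0$ from $\mu=\frac12$ to $\mu=0$, then $s=r_-(\mu)$ from $\mu=0$ to $\mu=1$, and then $s=r_+(\mu)$ back to $\mu=\frac12$. The path $\Gamma^0$ is defined in the same way, except that it starts on $s=r_-(\mu)$ at an arbitrary fixed $\mu_0\in(0,\frac12)$. Thus $\Gamma^k$ ends where $\Gamma^{k+1}$ begins.

\begin{thm}[Snaking]\label{t:1}
Consider on-site patterns with $\Re c\neq0$ or off-site patterns with $\Re c>0$. There are $k_0\geq0$ and $\Delta_*>0$, depending only on $c$, with the following property. If Hypotheses~\ref{h:1} and~\ref{h:2} hold and $\max|\Delta|\leq\Delta_*$, then there are $\eps_*>0$ and $\vartheta\in(0,1)$ so that the statements below hold for all $0<\eps<\eps_*$ and all $k_0+2\leq N\leq\infty$, with error terms that are uniform in $k$ and $N$.
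\begin{compactenum}[(i)]
\item Equation \eqref{e:alg} has a regular branch that consists of consecutive arcs $\Gamma^k_\eps$, one for each integer $k$ with $k_0\leq k\leq N-2$. The set of points $((r_n),\mu)$ on $\Gamma_\eps^k$ has Hausdorff distance $\cO(\eps^{1/3})$ from $\Gamma^k$, and $r_{k+1+j}\leq(\cO(\eps^{1/3}))^j$ for $j\geq1$.
\item For $k\geq1$, the extreme values of $\mu$ on $\Gamma^k_\eps$ are
\[
\mu_{\min}=\frac{3\Lambda_0^{1/3}}{\ell'(0)}\Big(\frac{r_+(0)\eps}{2}\Big)^{2/3}+\cO(\eps),\qquad
\mu_{\max}=1+\frac{\Re(c^2-2c)}{A}\,\eps+\cO(\eps^{3/2}+\eps\vartheta^k).
\]
\item Where the branch follows $[k;0]$ and $\mu$ lies in a fixed compact subinterval of $(0,1)$, we have
\[
\arg\frac{z_{n+1}}{z_n}=-\arg c+\cO(\eps+\vartheta^n)\quad(1\leq n<k),\qquad
\rho=\omega(r_+,\mu,\eps)+\eps\Im(c^2-2c)+\cO(\eps^2+\eps\vartheta^k).
\]
\item If $|\Im c|\leq|\Re c|$, then $k_0=0$. If $c=\pm1$, the condition on $\Delta$ can be replaced by $\max q|\Delta|<1$.
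\item If $\Im c\neq0$, then each arc $\Gamma^k_\eps$ with $k\geq1$ has exactly two folds, and both are nondegenerate. The same holds for $c=\pm1$ if $N<\infty$ and $\eps_*$ is allowed to depend on $N$.
\end{compactenum}
\end{thm}

For $N=\infty$ the branch is unbounded in $\ell^2$. For $c=1$ and $N<\infty$, the proof also continues the branch along $[N-1;r_-(\mu)]$ up to any fixed $\mu<1$, so that it covers the whole branch found in \cite{bbs}. We formulate uniqueness locally because, near $\mu=0,1$, a neighborhood of $\Gamma^k$ of fixed size also contains profiles with further nodes at $r_-$.

The bound in (iv) for $c=1$ is optimal: if $q|\Delta|>1$ at some $\mu$, then there are no patterns near $[k;r_-(\mu)]$ for large $k$ and small $\eps$ by \cite[Lemma~2.3(ii)]{bbs}. The next lemma shows that $k_0$ cannot be zero for all $c$.

\begin{lem}\label{l:k0}
Assume Hypotheses~\ref{h:1} and~\ref{h:2}, let $|\Im c|>2|\Re c|$, and fix $\mu\in(0,1)$. For small $\eps$, there is no off-site solution with amplitudes near $[2;0]$.
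\end{lem}

\subsection{Failure of snaking for conservative coupling}

The condition $\Re c\neq0$ in Theorem~\ref{t:1} cannot be removed.

\begin{thm}\label{t:2}
Let $c=\pm\rmi$, and assume Hypotheses~\ref{h:1} and~\ref{h:2}.
\begin{compactenum}[(i)]
\item Let $N<\infty$, let $\omega$ be independent of $r$, and let $\eps>0$ be arbitrary. Every nonzero on-site solution satisfies
\[
\mathcal{A}(z):=-\tfrac12r_1^2+\sum_{n=2}^N(-1)^nr_n^2\neq0.
\]
Hence, for $1\leq k<N$, no connected set of nonzero on-site solutions passes near both $[k;0]$ and $[k+1;0]$.
\item Let $k+2\leq N\leq\infty$ with $k\geq1$, and suppose that $q(\mu)^2=\frac12$ and $\Delta(\mu)\neq0$. For small $\eps$, there is no on-site solution with amplitudes near $[k;r_-(\mu)]$.
\item Let $2\leq k<N\leq\infty$ with $k$ even, and fix $\mu\in(0,1)$. For small $\eps$, there is no off-site solution with amplitudes near $[k;0]$.
\end{compactenum}
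\end{thm}

The $k$th isola predicted in \cite[Statement~2.2]{bbs} passes near both $[k;0]$ and $[k+1;0]$. Part~(i) therefore shows that this statement is false as formulated, already for the example $f=-\mu+2r^2-r^4$ used there. The obstruction comes from the last node and has size $r_N^2$. It is exponentially small in $N-k$, which may explain why it is not seen in numerical continuation.

\subsection{Isola branches on the infinite lattice}

The prediction of \cite{bbs} becomes correct when the boundary at $n=N$ is removed.

\begin{thm}\label{t:3}
Let $c=\rmi$, $N=\infty$, and $\omega=\omega_0(\mu)$, and assume Hypothesis~\ref{h:1}. There is an $\eps_*>0$ so that, for all $0<\eps<\eps_*$ and $k\geq2$, equation \eqref{e:alg} has a smooth closed curve of on-site solutions with $\rho=\omega_0(\mu)-2\eps$ and $z_n=(-\rmi)^nu_n$, $u_n\in\R$. Uniformly in $k$, it has Hausdorff distance $\cO(\eps^{1/3})$ from the loop on which $0\leq\mu\leq1$, $u_n=r_+$ for $n<k$, $u_n=0$ for $n>k+1$, and $(u_k,u_{k+1})$ equals
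\begin{equation}\label{e:loop}
\mathrm{I}\colon(r_+,0),\qquad \mathrm{II}\colon(r_+,-r_-),\qquad \mathrm{III}\colon(r_-,-r_-),\qquad\text{or}\qquad \mathrm{IV}\colon(r_-,0).
\end{equation}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nonconservative coupling: proofs of main results}\label{s:3}

We call the nodes $1,\ldots,k$ the \textbf{core}, node $k+1$ the \textbf{interface}, and the remaining nodes the \textbf{far field}. In \S\ref{s:3.1}--\ref{s:3.3}, we eliminate the far field and the core uniformly in their lengths. This leaves two real equations at the interface, which we solve in \S\ref{s:3.4}--\ref{s:3.6}. Throughout, $C$ and $\kappa$ denote large and small positive constants that do not depend on $k$, $N$, or $\eps$.

\subsection{Preparations}\label{s:3.1}

Set $\rho=\omega_0(\mu)+\eps(\hat\Omega-2\Im c)$ and $d=2\Re c$. Where $z_n\neq0$, equation \eqref{e:alg} reads
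\begin{equation}\label{e:node}
\lambda(r_n,\mu)+\eps(\Re G_n-d)=0,\qquad \Im G_n=\hat\Omega-\omega_1(r_n,\mu,\eps),\qquad G_n:=c\,\frac{z_{n+1}+z_{n-1}}{z_n}.
\end{equation}
We treat $d$ as an arbitrary constant and allow $z_{N+1}=\pm z_N$. Complex conjugation replaces $(c,\omega_1,\hat\Omega)$ by $(\bar c,-\omega_1,-\hat\Omega)$. The substitution $z_n\mapsto(-1)^nz_n$ replaces $c$ by $-c$ in $G_n$ and preserves the on-site condition. We may therefore assume that
\[
c=\rme^{\rmi\alpha},\qquad 0\leq\alpha<\tfrac\pi2,\qquad \beta:=2\alpha.
\]

\begin{lem}[Far field]\label{l:far}
Let $k+1<N$ and $z_{k+1}=s>0$, and put $\theta=\eps/\ell(\mu)$ and $\zeta=s^2/\ell(\mu)$. Restrict $(\zeta,s,\hat\Omega,\mu,\eps)$ to a bounded set. For small $\theta$, the equations for $n>k+1$ have exactly one solution with $r_n^2\leq\kappa\ell(\mu)$. It satisfies $r_{k+1+j}\leq s|2\theta|^j$ and
\[
T:=c\,z_{k+2}/z_{k+1}=\theta\,\tilde T(\theta,\zeta,s,\hat\Omega,\mu,\eps),
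\]
where $\tilde T$ is smooth in its six arguments, with bounds on all derivatives that are independent of $N-k$.
\end{lem}

\begin{proof}
The equations can be written as
\[
z_n=\ell^{-1}r_n^2\Lambda z_n+\theta\big[(\rmi\omega_1-\rmi\hat\Omega-d)z_n+c(z_{n+1}+z_{n-1})\big].
\]
On the ball $r_n^2\leq\kappa\ell$, the right-hand side has Lipschitz constant $C(\kappa+|\theta|)<1$, which gives uniqueness. For existence, write $z_{k+1+j}=c\theta v_jz_{k+j}$ and divide by $z_{k+1+j}$ to get
\[
1=\frac1{v_j}+c^2\theta^2v_{j+1}+\theta(\rmi\omega_1-\rmi\hat\Omega-d)+\zeta\theta^{2j}\Lambda\prod_{i\leq j}|v_i|^2,\qquad j\geq1.
\]
Here $\Lambda$ and $\omega_1$ are evaluated at $r=s\theta^j\prod_{i\leq j}|v_i|$, and $c^2\theta^2v_{j+1}$ is replaced by $\pm c\theta$ at the last node. For $|\theta|<\frac14$ and $\|v-1\|_\infty<\frac12$, this is a smooth equation in $\ell^\infty$ with uniformly bounded derivatives. At $\theta=0$ it reads $1/v_j=1$. The implicit function theorem gives $v=1+\cO(\theta)$, and $\tilde T=c^2v_1$.
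\end{proof}

\subsection{The phase equations at zero coupling}\label{s:3.2}

Define angles $a_n$ and $b$ by
\[
c\,\frac{z_{n+1}}{z_n}=\frac{r_{n+1}}{r_n}\rme^{\rmi a_n},\qquad\text{so that}\qquad c\,\frac{z_n}{z_{n+1}}=\frac{r_n}{r_{n+1}}\rme^{\rmi(\beta-a_n)},\qquad b:=\beta-a_k.
\]
For $n<k$ we look for $|a_n|<\frac\pi2$ and use $x_n=\sin a_n$ as a coordinate. Consider the profile $[k;qr_+]$ with $0\leq q\leq1$ at $\eps=0$, and put $\Omega=\hat\Omega-\omega_1(r_+,\mu,0)$ and $x_k=q\sin a_k$. The phase equations in \eqref{e:node} for the core become
\begin{equation}\label{e:map}
x_n=F(x_{n-1}):=\Omega-S(x_{n-1}),\qquad S(\sin a):=\sin(\beta-a),
\end{equation}
with $x_1=\Omega/2$ for on-site and $x_0=\sin\alpha$ for off-site patterns. We denote the iterates by $x_n=X_n(\Omega)$. They satisfy
\begin{equation}\label{e:der}
X_n'=1+m(x_{n-1})X_{n-1}',\qquad m(\sin a):=F'(\sin a)=\frac{\cos(\beta-a)}{\cos a}.
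\end{equation}
If $W_k$ is a local inverse of $X_k$, the phase equation at the interface is
\begin{equation}\label{e:H}
H_k(b;q,\Delta):=\sin b-q\big[W_k(q\sin(\beta-b))-\Delta\big]=0.
\end{equation}
We also need the numbers $g_n:=\Re G_n$ at $q=1$. They are $g_{k+1}=\cos b$ and $g_n=\cos a_n+\cos(\beta-a_{n-1})$ for $n\leq k$. Here $a_0=\alpha$ for off-site patterns, while $g_1=2\cos a_1$ for on-site patterns.

\begin{lem}\label{l:red}
There are $\Delta_*>0$ and $k_1\geq1$, with $k_1=1$ if $\alpha\leq\frac\pi4$, so that the following holds for all $k\geq k_1$. Equation \eqref{e:H} has a smooth solution $b_k(q,\Delta)$ for $0\leq q\leq1$ and $|\Delta|\leq\Delta_*$. Along it, $|x_n|\leq1-\kappa$ for $n<k$, and $W_k$ has bounded derivatives on a neighborhood of fixed size. Moreover:
\begin{compactenum}[(a)]
\item $b_k(0,\Delta)=0$ and $\partial_bH_k\geq\kappa$.
\item At $(q,\Delta)=(1,0)$, we have $g_n\geq g_{k+1}+\kappa$ for all $n\leq k$.
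\item The values of $\Omega,a_1,\ldots,a_k$ at $(q,\Delta)=(1,0)$ agree with those for a core of length $k+1$ at $q=0$.
\item If $\alpha>0$, then $\kappa\leq X_k'$ and $|m(x_j)\cdots m(x_{n-1})|\leq C\vartheta^{n-j}$ for $1\leq j<n\leq k$ and some $\vartheta<1$. At $(q,\Delta)=(1,0)$, we have $a_n=\cO(\vartheta^n)$ and $\Omega=\sin\beta+\cO(\vartheta^k)$.
\end{compactenum}
If $\alpha=0$, the condition $|\Delta|\leq\Delta_*$ can be replaced by a bound on $|\Delta|$ together with $q|\Delta|\leq1-\kappa$.
\end{lem}

\begin{proof}
Let $\alpha=0$. Put $\iota=\frac12$ for on-site and $\iota=1$ for off-site patterns, and let $\hat k=k-1+\iota$. Then $X_k=\hat k\Omega$, and \eqref{e:H} is solved by $\sin b=-q\Delta\hat k/(\hat k+q^2)$ with $|b|<\frac\pi2$. At $\Delta=0$ all angles vanish, so that $g_n=2$ and $g_{k+1}=1$. All claims follow.

Now let $\alpha>0$. It suffices to treat $\Delta=0$, since (a) allows us to continue in $\Delta$ uniformly in $k$.

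\emph{Step 1: Convergence of the iterates.} Let $0<\Omega<2\sin\alpha$. The interval $K=[\Omega-1,\sin\alpha]\subset(-1,1)$ contains the initial point of \eqref{e:map}. We claim that $F(K)\subset K$. Clearly $F\geq\Omega-1$. Let $\sin a\in K$. If $a\geq\beta-\frac\pi2$, then $\beta-a\in[\alpha,\frac\pi2]$ and $F(\sin a)\leq\Omega-\sin\alpha<\sin\alpha$. If $a<\beta-\frac\pi2$, then $|\alpha-a-\frac\pi2|<\alpha$. Using $\Omega\leq1+\sin a$ and the identity
\begin{equation}\label{e:id}
\sin(\beta-a)-\sin a=2\cos\alpha\,\sin(\alpha-a),
\end{equation}
we obtain $F(\sin a)\leq1-2\cos\alpha\sin(\alpha-a)<1-2\cos^2\alpha<\sin\alpha$. This proves the claim.

Suppose that $F$ exchanges two distinct points $\sin a$ and $\sin a'$ of $K$. By \eqref{e:id}, $\sin(\alpha-a)=\sin(\alpha-a')$, and hence $\beta-a'=\pi+a$. Then $\Omega=\sin a+\sin(\beta-a')=0$, a contradiction. Coppel's theorem \cite{coppel} states that, for a continuous self-map of a compact interval without points of least period two, every orbit converges to a fixed point. The only fixed point in $K$ is $X_\infty(\Omega)=\sin a_*$, where
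\[
\Omega=2\sin\alpha\cos(\alpha-a_*),\qquad 0<\alpha-a_*<\tfrac\pi2.
\]
Its multiplier $m_*$ lies in $(-1,1)$, because
\begin{equation}\label{e:mult}
(1-m_*)\cos a_*=\Omega\tan(\alpha-a_*)>0,\qquad (1+m_*)\cos a_*=2\cos\alpha\cos(\alpha-a_*)>0.
\end{equation}
Fix a compact interval $I\subset(0,2\sin\alpha)$ that contains $[\sin\beta,2\sin\alpha\cos\frac\alpha2]$ in its interior. By compactness, all orbits with $\Omega\in I$ enter a contracting neighborhood of the fixed point after a bounded number of steps. Hence the product bound in (d) holds, and $X_k\to X_\infty$ exponentially on $I$ together with all derivatives. Note that $X_\infty'=1/(1-m_*)>0$.

\emph{Step 2: The interface equation for an infinite core.} For $|t|\leq\alpha$, define $\chi\in[0,|t|]$ by $\sin\chi=\sin^2t/\sin\alpha$, and set
\[
b=\alpha+t,\qquad a'=\beta-b=\alpha-t,\qquad a_*=\tfrac12(\alpha-\chi),\qquad \Omega=2\sin\alpha\cos(\alpha-a_*),\qquad q=\frac{\sin b}{\Omega}.
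\]
Then $\Omega$ lies in the interior of $I$, and $\Omega\sin a_*=\sin^2\alpha-\sin^2t=\sin b\sin a'$. Thus $q\sin a'=X_\infty(\Omega)$, and we have a curve of solutions of $H_\infty=0$ that runs from $(b,q)=(0,0)$ to $(b,q)=(\beta,1)$. Along it,
\[
\partial_bH_\infty=\cos b+q^2(1-m_*)\cos a',
\]
which equals $1$ at both endpoints. For $|t|<\alpha$, we use \eqref{e:mult} and $q^2\Omega=\sin a_*\sin b/\sin a'$ to find
\[
\partial_bH_\infty=\cos b+\tan a_*\tan(\alpha-a_*)\sin b\cot a'.
\]
Since $\tan a_*\tan(\alpha-a_*)=(\cos\chi-\cos\alpha)/(\cos\chi+\cos\alpha)$, this gives
\[
(\cos\chi+\cos\alpha)\sin a'\;\partial_bH_\infty=2\cos\alpha\,(\sin\alpha\cos\chi-\sin t\cos t).
\]
The right-hand side is positive because $\chi\leq|t|<\alpha$. Hence $dq/db$ does not vanish, and the curve is a graph over $q\in[0,1]$. By Step~1, it persists for all large $k$, with an exponentially small error. This proves (a) and (d) for large $k$. At $q=1$, the angle $a_k$ is close to zero, $\sin a_k=X_k(\Omega)$, and $X_{k+1}(\Omega)=\Omega-\sin b=0$. This proves (c).

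\emph{Step 3: Proof of (b) for large $k$.} The derivatives $X_n'$ are bounded on $I$, so it suffices to show that $\inf_ng_n>\cos\beta$ when $\Omega=\sin\beta$. For on-site patterns, $g_1\geq\sqrt3$. All other $g_n$ are values of
\[
g(a):=\cos\tilde a+\cos(\beta-a),\qquad \tilde a:=\arcsin F(\sin a),
\]
with $\sin a\in K$. If $\beta\leq\frac\pi2$, we may replace $K$ by $[0,\sin\alpha]$, since $F$ is nondecreasing there and $F(0)=0$. As $g(0)=1+\cos\beta$, we only need to exclude $g(a)=\cos\beta$ on this interval. Equality means $\rme^{\rmi\tilde a}+\rme^{\rmi(\beta-a)}=\rme^{\rmi\beta}$, which forces $a=\pm\frac\pi3$ and $\tilde a\equiv\beta\pm\frac\pi3$ modulo $2\pi$. The upper sign requires $\beta\geq\frac{2\pi}3$. The lower sign requires $\beta>\frac\pi2$ and $\sin\beta-1\leq-\frac{\sqrt3}2$, so that $\beta>\frac{5\pi}6$. In both cases $\cos\tilde a<0$, which is impossible.

\emph{Step 4: Short cores for $\alpha\leq\frac\pi4$.} Only finitely many $k$ remain, so uniformity is not an issue. We have $m\geq0$ on $[0,\sin\alpha]$, and $X_n(2\sin\alpha)=\sin\alpha$ for all $n$. We claim that there are $0\leq\Omega_1\leq\Omega_2\leq\ldots\leq\sin\beta$ so that $X_k$ maps $[\Omega_k,2\sin\alpha]$ onto $[0,\sin\alpha]$ with $X_k'\geq\frac12$. This is clear for $k=1$. The induction step follows from \eqref{e:der} and from
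\[
X_{k+1}(\Omega_k)=\Omega_k-\sin\beta\leq0=F(0)|_{\Omega=\sin\beta}\leq X_{k+1}(\sin\beta).
\]
Thus $H_k$ is defined on the interval $[b_0,\beta]$ of those $b\in[0,\beta]$ for which $q\sin(\beta-b)\leq\sin\alpha$. We have $H_k(\beta)=\sin\beta-q\Omega_k\geq0$. If $b_0=0$, then $H_k(b_0)\leq0$. If $b_0>0$, then $H_k(b_0)=\sin b_0-2\sin^2\alpha/\sin(\beta-b_0)<0$. Furthermore, $\partial_bH_k=\cos b+q^2W_k'\cos(\beta-b)$ is positive except when $b=\beta=\frac\pi2$ and $q=0$, and this point is not a root. So there is a unique root, and it satisfies (a).

At $q=1$ we have $a_k\in[0,\alpha]$ and $\Omega=\Omega_{k+1}$, which is (c). Also $\sin(\beta-a_{n-1})=\Omega-\sin a_n\leq\sin b$, with both angles in $[0,\frac\pi2]$, so that $g_n\geq\cos\alpha+\cos b$. For on-site patterns, $g_1\geq\sqrt2$. This proves (b). Finally, $X_\infty(\min I)<0$ implies that $\Omega_k\in I$ for large $k$. Hence (c) also holds at the value of $k$ where we pass from this construction to that of Step~2.
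\end{proof}

We set $k_0=0$ if $k_1=1$, and $k_0=k_1+1$ otherwise.

\subsection{Solving the core system}\label{s:3.3}

In each regime considered below, $\mu$ and $\eps$ are smooth functions of a small parameter $\delta$ and a bounded parameter $\eta$, and the amplitude equations for the core take the form
\begin{equation}\label{e:amp}
r_n=R(\eta)+\delta\,U(\Re G_n,\eta,\delta),\qquad 1\leq n\leq k,
\end{equation}
with smooth functions $R\geq\kappa$ and $U$ that do not depend on $n$ or $k$. The interface enters through $p:=r_{k+1}\rme^{\rmi a_k}$, since $cz_{k+1}/z_k=p/r_k$. We put $x_k=\xi:=\Im p/R$ and $\Omega=\hat\Omega-\omega_1(R,\mu,\eps)$.

\begin{lem}[Core]\label{l:core}
Let $k\geq k_1$, let $p$ be bounded, and let $\xi$ lie in a small fixed neighborhood of the values that $x_k$ takes in Lemma~\ref{l:red}. For $|\delta|\leq\kappa$, the core equations have a solution that is smooth in $(p,\eta,\delta)$ and satisfies
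\[
r_n=R+\cO(\delta),\qquad \Omega=W_k(\xi)+\cO(\delta).
\]
The remainders for $r_k$ and $\Omega$ have first derivatives of size $\cO(\delta)$ in $(p,\eta)$ and $\cO(1)$ in $\delta$.
\begin{compactitem}
\item If $\alpha>0$, then $x_n=X_n(W_k(\xi))+\cO(\delta)$, the solution is unique in a neighborhood of fixed size, and all its derivatives are bounded uniformly in $k$.
\item If $\alpha=0$, then $|x_n|\leq|\xi|+\cO(\delta)$, and the solution is the only one with $r$ near $R$ and $|x_n|\leq1-\kappa/2$. Its higher derivatives are bounded for each fixed $k$.
\end{compactitem}
\end{lem}

\begin{proof}
For $x$ in a compact subinterval of $(-1,1)$, the right-hand side of \eqref{e:amp} is a contraction in $r$ with constant $\cO(\delta)$. Its fixed point is $r_n=R+\delta u_n(x,p,\eta,\delta)$, where $u$ has uniformly bounded derivatives in the supremum norm. After substitution, the phase equations are \eqref{e:map} with additional terms $\delta\Phi_n(x,p,\eta,\delta)$, and $\Phi$ also has uniformly bounded derivatives. The unknowns are $(x_1,\ldots,x_{k-1},\Omega)$.

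Let $\alpha>0$. The linearization at $\delta=0$ is $y_n=m(x_{n-1})y_{n-1}+w+h_n$, where $y$ and $w$ are the variations of $x$ and $\Omega$, and the first equation is $y_1=\iota w+h_1$. Lemma~\ref{l:red}(d) gives $y_n=X_n'w+\cO(\|h\|_\infty)$ with $X_n'$ bounded. The condition $y_k=0$ then determines $w=\cO(\|h\|_\infty)$. So the inverse is uniformly bounded, and the implicit function theorem proves all claims.

Let $\alpha=0$. With $x_0:=0$, $\iota_1:=\iota$, and $\iota_n:=1$ for $n\geq2$, the phase equations are
\begin{equation}\label{e:neutral}
D_n:=x_n-x_{n-1}=\iota_n\Omega+\delta\Phi_n,\qquad 1\leq n\leq k.
\end{equation}
We compose $\Phi$ with a cutoff in each $x_j$ that is the identity for $|x_j|\leq1-\kappa/2$, so that $\Phi$ is defined and bounded for all $x$. Equation \eqref{e:amp} couples only neighboring amplitudes, with strength $\cO(\delta)$, and it is the same at all interior nodes. Applying a Neumann series to its derivative, and to the difference of the equations at $n$ and $n+1$, we obtain
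\begin{equation}\label{e:loc}
\Big|\frac{\partial\Phi_n}{\partial x_j}\Big|\leq C4^{-|n-j|},\qquad
|\Phi_{n+1}-\Phi_n|\leq C\sum_{j=2}^k4^{-|n-j|}|D_j|+C\big(4^{-n}+4^{-(k-n)}\big).
\end{equation}

\emph{Step 1: A linear estimate.} At an arbitrary point $x$, consider
\begin{equation}\label{e:lin}
y_n-y_{n-1}=\iota_nw+\delta\sum_{j<k}\frac{\partial\Phi_n}{\partial x_j}y_j+h_n,\qquad y_0=0.
\end{equation}
Fix $n$, and let $\|y\|_n=\max_j2^{-|j-n|}|y_j|$. By \eqref{e:loc}, $|y_j-y_{j-1}|\leq|w|+\|h\|_\infty+C|\delta|2^{|j-n|}\|y\|_n$. Summing outwards from $n$ and absorbing the last term gives
\begin{equation}\label{e:harnack}
\|y\|_n\leq2(|y_n|+|w|+\|h\|_\infty).
\end{equation}
We can therefore write \eqref{e:lin} as a scalar recursion
\[
(1-\gamma_n)y_n=y_{n-1}+\iota_n(w+e_n),\qquad |\gamma_n|\leq\gamma:=C|\delta|,\qquad |e_n|\leq C(|\delta w|+\|h\|_\infty).
\]
Hence $y_k=\sum_j\iota_jP_j(w+e_j)$, where the weights $P_j=\prod_{n=j}^k(1-\gamma_n)^{-1}$ are positive. Let $Q=\sum_j\iota_jP_j$. The inequality $\sum_{i=1}^l(1+\gamma)^{-i}\geq l/(1+l\gamma)$ for $l=k-1,k$ gives $Q\geq\hat k/(1+k\gamma)$. If $k\gamma<1$, we also have $Q\leq\hat k/(1-k\gamma)$. In all cases $|1/Q-1/\hat k|\leq k\gamma/\hat k\leq2\gamma$, and we conclude that
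\begin{equation}\label{e:west}
|w-y_k/\hat k|\leq C(|\delta y_k|+\|h\|_\infty).
\end{equation}

\emph{Step 2: Existence and uniqueness.} By \eqref{e:harnack} and \eqref{e:west}, the Jacobian of \eqref{e:neutral} with respect to $(x_1,\ldots,x_{k-1},\Omega)$ is invertible everywhere. The equations define a bounded perturbation of a linear isomorphism of $\R^k$, which is a proper map. A proper local diffeomorphism of $\R^k$ is a diffeomorphism, so there is a unique solution, and it is smooth. Summing \eqref{e:neutral} gives $\Omega=\xi/\hat k+\cO(\delta)$. Derivatives with respect to the parameters satisfy \eqref{e:lin}, with $h=\cO(\delta)$ for $(p,\eta)$ and $h=\cO(1)$ for $\delta$. The derivative bounds for $\Omega$ follow from \eqref{e:west}, and those for $r_k$ from \eqref{e:harnack} with $n=k$.

\emph{Step 3: Removing the cutoff.} Suppose that $D_lD_{l+1}\leq0$ for some $2\leq l<k$. Put $L=\max_{j\geq2}2^{-|j-l|}|D_j|$ and $E=2^{-\min(l,k-l)}$. By \eqref{e:neutral} and \eqref{e:loc},
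\[
|D_{j+1}-D_j|\leq C|\delta|\,2^{|j-l|}(L+E),\qquad 2\leq j<k.
\]
Since $|D_l|\leq|D_{l+1}-D_l|$, summing outwards from $l$ gives $L\leq C|\delta|E$. If $l\leq k/2$, this means $|D_j|\leq C|\delta|2^{-j}$ for $2\leq j\leq l$. If $l>k/2$, it means $|D_j|\leq C|\delta|2^{j-k}$ for $j\geq l$. Now take the last such $l$ in the first half of the core and the first such $l$ in the second half, using the ends of the core if there are none. The sequence $x_n$ is monotone between these indices, and its total variation outside them is $\cO(\delta)$. As $|x_1|\leq|\xi|+\cO(\delta)$, we obtain $|x_n|\leq|\xi|+\cO(\delta)$ for all $n$. The cutoff is therefore inactive.
\end{proof}

With $s:=r_{k+1}$, the remaining equations at the interface are
\begin{align}
0&=\lambda(s,\mu)+\eps\Big(\frac{r_k\cos b}{s}+\Re T-d\Big),\label{e:ia}\\
0&=r_k\sin b-s\big(\Omega+\omega_1(R,\mu,\eps)-\omega_1(s,\mu,\eps)-\Im T\big),\label{e:ip}
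\end{align}
where $r_k$, $\Omega$, and $T$ are given by Lemmas~\ref{l:far} and~\ref{l:core} with $p=s\rme^{\rmi(\beta-b)}$. In each regime, these equations will be $C^1$-small perturbations of a system with bounded second derivatives and a uniformly invertible Jacobian. The contraction principle then gives a unique solution in a ball of fixed size, and this solution is smooth in the parameters.

If $k=0$, there is no core, and $G_1$ equals $2T$ or $c+T$. The phase equation then determines $\hat\Omega$, and the arguments in \S\ref{s:3.4}--\ref{s:3.5} apply to the single amplitude equation.

\subsection{Analysis inside the bistability region}\label{s:3.4}

For $\mu$ in a compact subinterval of $[0,1)$, the root $r_+(\mu)$ is simple. Hence \eqref{e:amp} holds with $R=r_+(\mu)$, $\eta=\mu$, and $\delta=\eps$. Now restrict $\mu$ to a compact subinterval of $(0,1)$. At $\eps=0$, the system \eqref{e:ia}--\eqref{e:ip} has the two solutions
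\[
(s,b)=\big(r_-(\mu),\,b_k(q(\mu),\Delta(\mu))\big),\qquad (s,b)=\big(r_+(\mu),\,b_k(1,0)\big).
\]
The Jacobian in $(s,b)$ is triangular with diagonal entries $\lambda_r(s,\mu)$ and $r_+\partial_bH_k$. Both solutions therefore persist as smooth graphs over $\mu$, at distance $\cO(\eps)$. These graphs follow $[k;r_-]$ and $[k+1;0]$, and they are unique in the neighborhoods described above. Theorem~\ref{t:1}(iii) follows from Lemma~\ref{l:red}(d) if $\alpha>0$, and from $|x_n|\leq|\xi|+\cO(\eps)=\cO(\eps)$ if $\alpha=0$.

\subsection{Analysis near the fold bifurcation at $\mu=1$}\label{s:3.5}

For $0\leq\nu\leq\nu_0\ll1$ and $|\sigma|\leq1$, we set
\[
s=1+\nu\sigma,\qquad \eps=\nu^2(1-\sigma^2),\qquad \mu=1-\nu^2M,\qquad r_n=1+\nu u_n\quad(n\leq k).
\]
After division by $\nu^2$, the amplitude equation at a core node becomes
\begin{equation}\label{e:foldcore}
Bu_n^2=AM+(1-\sigma^2)(\Re G_n-d)+\cO(\nu).
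\end{equation}
Where the right-hand side exceeds a small constant $\kappa_1$, we solve for the positive root $u_n$, and we extend the resulting function smoothly to all other values. This gives \eqref{e:amp} with $R=1$, $\eta=(\sigma,M)$, and $\delta=\nu$. At $\nu=0$, equation \eqref{e:ip} is $H_k(b;1,0)=0$, and \eqref{e:ia} divided by $\nu^2$ is $AM=B\sigma^2-(1-\sigma^2)(\cos b-d)$. We can thus solve for $(b,M)$ as functions of $(\nu,\sigma)$, and we find
\begin{equation}\label{e:M}
AM=B\sigma^2-(1-\sigma^2)(g_{k+1}-d)+\cO(\nu).
\end{equation}
By Lemma~\ref{l:core}, $\Re G_n=g_n+\cO(\nu)$ for all $n\leq k$; for $\alpha=0$, this uses $\xi=\cO(\nu)$. The right-hand side of \eqref{e:foldcore} is therefore
\[
B\sigma^2+(1-\sigma^2)(g_n-g_{k+1})+\cO(\nu)\geq\min(B,\kappa)-C\nu
\]
by Lemma~\ref{l:red}(b). For small $\kappa_1$ and $\nu_0$, the extension is never used, and we have solved the original equations.

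For fixed $\eps>0$, we have $\nu^2=(s-1)^2+\eps$. So the solutions form a smooth arc parametrized by $s$, on which
\begin{equation}\label{e:parab}
A(1-\mu)=B(s-1)^2-\eps(g_{k+1}-d)+\cO(\nu^3).
\end{equation}
Since $g_{k+1}=\cos\beta+\cO(\vartheta^k)$, this gives the formula for $\mu_{\max}$. Under the assumptions of Theorem~\ref{t:1}(v), the remainder in \eqref{e:parab} is $\nu^3$ times a function of $(\nu,\sigma)$ with bounded derivatives. Its second derivative in $s$ at fixed $\eps$ is then $\cO(\nu)$. Hence $\mu$ is strictly concave in $s$, and the arc has exactly one fold, which is nondegenerate.

\subsection{Analysis near the Hopf bifurcation at $\mu=0$}\label{s:3.6}

Let $k\geq k_1$. We treat the core as in \S\ref{s:3.4}. For $0\leq\nu\leq\nu_0$ and $0\leq\sigma\leq\sigma_1:=2\Lambda_0^{-1/2}$, we set
\[
\ell(\mu)=\nu^2,\qquad s=\nu\sigma,\qquad \eps=\nu^3\sigma\tau,\qquad\text{so that}\qquad\theta=\nu\sigma\tau,\qquad\zeta=\sigma^2.
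\]
All arguments in Lemmas~\ref{l:far} and~\ref{l:core} are smooth in $(\nu,\sigma,\tau,b)$. The interface equations become
\[
-1+\sigma^2\Lambda(s,\mu)+\tau r_k\cos b+\nu\sigma\tau(\Re T-d)=0,\qquad r_k\sin b=\cO(\nu).
\]
At $\nu=0$, they have the regular solution $b=0$, $\tau=(1-\Lambda_0\sigma^2)/r_+(0)$. Solving for $(b,\tau)$, we obtain $\eps=\nu^3P(\nu,\sigma)$, where $P=\sigma\tau$ satisfies
\[
P=P_0(\sigma)+\cO(\nu),\qquad P_\sigma=P_0'(\sigma)+\cO(\nu),\qquad P_\nu=\cO(1),\qquad P_0(\sigma):=\frac{\sigma(1-\Lambda_0\sigma^2)}{r_+(0)}.
\]
The only critical point of $P_0$ in $[0,\sigma_1]$ is its maximum at $\sigma_*=(3\Lambda_0)^{-1/2}$.

Fix a small $\eps>0$, and consider the level set $\nu^3P=\eps$. It is a smooth curve, because $P_\sigma\neq0$ away from $\sigma_*$ and $\partial_\nu(\nu^3P)>0$ near $\sigma_*$. It avoids $\sigma=0$, $\sigma=\sigma_1$, and $\nu\leq\kappa\eps^{1/3}$. For $\nu\geq C\eps^{1/3}$, it consists of two graphs over $\nu$, one with $\sigma=\cO(\eps/\nu^3)$ and one with $\tau=\cO(\eps/\nu^3)$. It therefore contains a smooth arc that joins its two points on $\nu=\nu_0$.

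This arc crosses $\sigma=\sigma_*$, so the smallest value of $\nu$ on it satisfies $\nu^3(P_0(\sigma_*)+\cO(\nu))=\eps$. This gives the formula for $\mu_{\min}$. We also have $\theta=\cO(\eps^{1/3})$, which gives the decay in the far field. Under the assumptions of Theorem~\ref{t:1}(v), we have $P_{\sigma\sigma}=P_0''+\cO(\nu)<0$ near $\sigma_*$. Folds occur where $P_\sigma=0$, which is a graph over $\nu$ on which $\nu^3P$ increases strictly. So there is exactly one fold, and it is nondegenerate.

\subsection{Proofs of Theorem~\ref{t:1} and Lemma~\ref{l:k0}}\label{s:3.7}

We fix $\nu_0$ first. We then choose the interval in \S\ref{s:3.4} so that it contains $\mu_0$, $\frac12$, and the values of $\mu$ at the ends of the arcs from \S\ref{s:3.5}--\ref{s:3.6}. Finally, we let $\eps$ be small.

As $\eps\to0$, the ends of these arcs converge, uniformly in $k$, to points on $\sigma=\pm1$ in \S\ref{s:3.5} and on $\sigma=0$ or $\tau=0$ in \S\ref{s:3.6}. On these four curves we have $\eps=0$, the core amplitudes equal $r_+(\mu)$, and $s$ equals $r_+$, $r_-$, $0$, and $r_-$, respectively. The angle $b$ solves \eqref{e:H} there, is continuous in $\nu$, and agrees with $b_k$ at $\nu=0$. By Lemma~\ref{l:red}(a), it agrees with $b_k$ for all $\nu\leq\nu_0$.

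The uniqueness in \S\ref{s:3.4} now shows that the ends with $s\approx r_\pm$ lie on the two graphs constructed there. At the end with $s\approx0$, we regard node $k$ as the interface. By Lemma~\ref{l:red}(c), this end lies on the graph that follows $[k-1;r_+]=[k;0]$. The pieces therefore join to form the consecutive arcs $\Gamma^k_\eps$. Every reduction was locally unique, and the parameters $\mu$, $s$, and $(\nu,\sigma)$ of the pieces are smooth functions of the solution. Hence the branch is regular.

Each node satisfies $r_n\lambda(r_n,\mu)=\cO(\eps)$, and the roots of $r\lambda$ are at most triple. So each amplitude is within $\cO(\eps^{1/3})$ of the root that it follows, as long as $\nu\geq C\eps^{1/3}$ in \S\ref{s:3.6} and $|s-1|\geq C\eps^{1/2}$ in \S\ref{s:3.5}. The remaining parts of the arcs are within $\cO(\eps^{1/3})$ of the corners of $\Gamma^k$. This proves (i). Parts (ii), (iii), and (v) were shown above, and (iv) follows from Lemma~\ref{l:red}. If $c=1$ and $k=N-1$, then $T=1$, and \S\ref{s:3.4} and \S\ref{s:3.6} apply without change. This gives the additional segment mentioned after the theorem. \qed

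To prove Lemma~\ref{l:k0}, write $c=\rme^{\rmi\alpha}$ and suppose that there are off-site solutions whose amplitudes converge to $[2;0]$ as $\eps\to0$. Along a subsequence, the phase equations at the first two nodes converge to $\sin\alpha+\sin a_1=\Omega=\sin(2\alpha-a_1)$. By \eqref{e:id}, $\sin\alpha=2\cos\alpha\sin(\alpha-a_1)$, so that $|\Im c|\leq2|\Re c|$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conservative coupling: obstructions and isolas}\label{s:4}

By complex conjugation, we may assume that $c=\rmi$.

\subsection{Proof of Theorem~\ref{t:2}}

Let $J_n=\Re(\bar z_nz_{n+1})$. Multiplying \eqref{e:alg} by $\bar z_n$ and taking imaginary parts gives
\begin{equation}\label{e:J}
J_n+J_{n-1}=V_n:=\big(\hat\Omega-\omega_1(r_n,\mu,\eps)\big)r_n^2.
\end{equation}
We have $J_0=J_1$ for on-site and $J_0=r_1^2$ for off-site patterns. The alternating sums of \eqref{e:J} are therefore
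\begin{equation}\label{e:alt}
-\tfrac12V_1+\sum_{n=2}^l(-1)^nV_n=(-1)^lJ_l\quad\text{(on-site)},\qquad
\sum_{n=1}^l(-1)^nV_n=(-1)^lJ_l-r_1^2\quad\text{(off-site)}.
\end{equation}

For (i), we take $l=N$ and use $J_N=r_N^2$ to get
\[
(\hat\Omega-\omega_1)\,\mathcal{A}(z)=(-1)^Nr_N^2.
\]
If $z_N=0$, then $z_{N+1}=0$, and \eqref{e:alg} gives $z=0$ by backward recursion. Hence $\mathcal{A}\neq0$ for nonzero solutions. Since $\mathcal{A}([k;0])=\frac12(-1)^kr_+^2$, the signs of $\mathcal{A}$ near $[k;0]$ and near $[k+1;0]$ are opposite.

For (ii) and (iii), suppose that there are solutions whose amplitudes converge to the given profile as $\eps\to0$. Equation \eqref{e:J} for $n=1$ shows that $\hat\Omega$ is bounded. In case (ii), we take $l=k+1$. Then $J_l\to0$, while the left-hand side of the on-site identity converges to $(-1)^kr_-^2\Delta\neq0$, because $r_+^2=2r_-^2$. In case (iii), we take $l=k$. The left-hand side of the off-site identity converges to $0$, while the right-hand side converges to $-r_+^2$. Both are contradictions. \qed

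\subsection{Proof of Theorem~\ref{t:3}}

For $\rho=\omega_0-2\eps$ and $z_n=(-\rmi)^nu_n$, the on-site problem becomes the real system
\begin{equation}\label{e:real}
\lambda(u_n,\mu)u_n+\eps(u_{n+1}-u_{n-1})=0,\qquad u_0=-u_2.
\end{equation}
There are no phase equations, so the core is eliminated by the contraction \eqref{e:amp} alone. Lemma~\ref{l:far} applies with $\hat\Omega=\omega_1=d=0$, and uniqueness shows that the far field is real. On compact subintervals of $(0,1)$, the four profiles \eqref{e:loop} persist uniquely by the implicit function theorem in $\ell^\infty$, uniformly in $k$. It remains to connect them. The transitions below are those predicted in \cite[\S4]{bbs}, and the power $\eps^{4/9}$ is also taken from there.

\paragraph{Fold bifurcations near $\mu=1$.}
The numbers $g_n$ are now the values of $(u_{n+1}-u_{n-1})/u_n$ at $\mu=1$, $\eps=0$. In both transitions, $g_1=2$ and $g_n=0$ for $1<n<k$. Between IV and I, we have $g_k=-1$. Between II and III, we have $g_k=-2$ and $g_{k+1}=1$. In both cases $g_k$ is smaller than the other values by at least one. We can therefore apply \S\ref{s:3.5} with $s=u_k$. In the second case, we eliminate node $k+1$ together with the core by taking the negative root of \eqref{e:foldcore} for $(|u_{k+1}|-1)/\nu$, and the far field starts at $k+2$.

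\paragraph{Hopf bifurcations near $\mu=0$.}
With $u_{k+1}=-s$, the equation at node $k+1$ is \eqref{e:ia} with $b=d=0$. So \S\ref{s:3.6} connects I with II.

To connect III with IV, we set $\ell(\mu)=\nu^2$, $u_k=s>0$, and $u_{k+1}=-\nu\sigma$. We work on the rectangle $\kappa\eps^{4/9}\leq\nu\leq\nu_0$, $0\leq\sigma\leq\sigma_1$, where $\theta=\eps/\nu^2=\cO(\eps^{1/9})$. The first $k-1$ equations give $u_{k-1}=r_+(\mu)+\cO(\eps)$ as a smooth function of $(s,\mu,\eps)$. The equations at nodes $k$ and $k+1$ are
\[
s^2\Lambda(s,\mu)-\nu^2=\frac{\eps(u_{k-1}+\nu\sigma)}{s},\qquad
\tilde P:=\sigma\big(1-\sigma^2\Lambda(\nu\sigma,\mu)-\theta^2\tilde T\big)=\frac{\eps s}{\nu^3}=:Y.
\]
The first equation has a unique small positive root $s$, which is comparable to $\nu+\eps^{1/3}$. Since $\nu^2\leq s^2\Lambda$ and $\eps/s=\cO(s^2)$, implicit differentiation gives $|\nu s_\nu|\leq\frac32s$ and $s_\sigma=\cO(\nu s)$. Hence
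\[
\nu Y_\nu\leq-\tfrac32Y,\qquad Y_\sigma=\cO(\nu Y).
\]
For small $\nu_0$ and $\eps$, the function $\tilde P$ is close to $\sigma(1-\Lambda_0\sigma^2)$ together with its derivative in $\sigma$, and $\nu\tilde P_\nu$ is small. On the set $\tilde P=Y$, we therefore have $\partial_\sigma(\tilde P-Y)\neq0$ away from $\sigma_*$ and $\partial_\nu(\tilde P-Y)>0$ near $\sigma_*$. So this set is a smooth curve.

It avoids $\sigma=0$ and $\sigma=\sigma_1$. For small $\kappa$, it also avoids $\nu=\kappa\eps^{4/9}$, where $Y$ is comparable to $\kappa^{-3}$. For $\nu\geq C\eps^{4/9}$, the value of $Y$ is small, and the set consists of two graphs over $\nu$. Their ends on $\nu=\nu_0$ converge to IV and III as $\eps\to0$, and the set contains a smooth arc that joins these ends. The four transitions close up to a smooth loop, and the distance estimate follows as in \S\ref{s:3.7}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

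\section{Conclusions and outlook}\label{s:5}

\paragraph{Conclusions.}
For on-site patterns, the conclusion of Theorem~\ref{t:1} holds if and only if $\Re c\neq0$. An arbitrarily small dissipative part in the coupling thus produces snaking of wide patterns, provided that $\eps$ and the mismatch are small enough in terms of $c$. The edge of the pattern selects the phase difference $-\arg c$, which interpolates between the values $0$ and $-\frac\pi2$ found in \cite{bbs}. The multiplier of the phase map at this state is $\Re c^2$. Conservative coupling is the case in which it equals $-1$, and the resulting alternation in \eqref{e:J} obstructs snaking.

\paragraph{Open problems.}
We have not determined the exact range of $c$ for which the branch starts with a single node. It contains $|\arg c|\leq\frac\pi4$, and for off-site patterns with $\Re c>0$ it is contained in $|\arg c|\leq\arctan2$ by Lemma~\ref{l:k0}. The optimal bound on the mismatch is known only for real $c$, and we have not treated off-site patterns with $\Re c<0$.

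For $c=\rmi$, $N=\infty$, and $\omega=\omega_0(\mu)$, the identity \eqref{e:alt} allows $\hat\Omega\neq0$ only where $\mathcal{A}=0$. We expect that branches of such solutions link neighboring isolas near $q^2=\frac12$, but we have not proved this.

Two questions raised in \cite{bbs} also remain open. One is how the snaking branch ends near the rest state and near the fully oscillatory state. The other is stability. For localized steady states of lattice equations, spectral stability was recently studied in \cite{rhb}; here the slow phase modes of a long core would have to be controlled as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{10}

\bibitem{bbs}
E.~Bergland, J.~J. Bramburger, and B.~Sandstede.
\newblock Localized synchronous patterns in weakly coupled bistable oscillator systems.
\newblock {\em Physica D}, 472:134537, 2025. Statement numbers refer to arXiv:2409.07546.

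\bibitem{bs}
J.~J. Bramburger and B.~Sandstede.
\newblock Spatially localized structures in lattice dynamical systems.
\newblock {\em Journal of Nonlinear Science}, 30:603--644, 2020.

\bibitem{coppel}
W.~A. Coppel.
\newblock The solution of equations by iteration.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 51:41--43, 1955.

\bibitem{ke}
N.~Kopell and G.~B. Ermentrout.
\newblock Symmetry and phaselocking in chains of weakly coupled oscillators.
\newblock {\em Communications on Pure and Applied Mathematics}, 39:623--660, 1986.

\bibitem{ma}
R.~S. MacKay and S.~Aubry.
\newblock Proof of existence of breathers for time-reversible or {H}amiltonian networks of weakly coupled oscillators.
\newblock {\em Nonlinearity}, 7:1623--1643, 1994.

\bibitem{pap}
A.~Papangelo, A.~Grolet, L.~Salles, N.~Hoffmann, and M.~Ciavarella.
\newblock Snaking bifurcations in a self-excited oscillator chain with cyclic symmetry.
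\newblock {\em Communications in Nonlinear Science and Numerical Simulation}, 44:108--119, 2017.

\bibitem{re}
L.~Ren and G.~B. Ermentrout.
\newblock Monotonicity of phaselocked solutions in chains and arrays of nearest-neighbor coupled oscillators.
\newblock {\em SIAM Journal on Mathematical Analysis}, 29:208--234, 1998.

\bibitem{rhb}
B.~Ruan, J.~M. Hughes, and J.~J. Bramburger.
\newblock Stability of localized solutions to lattice dynamical systems.
\newblock arXiv:2605.12605, 2026.

\bibitem{td}
C.~Taylor and J.~H.~P. Dawes.
\newblock Snaking and isolas of localised states in bistable discrete lattices.
\newblock {\em Physics Letters A}, 375:14--22, 2010.

\bibitem{tbs}
M.~Tian, J.~J. Bramburger, and B.~Sandstede.
\newblock Snaking bifurcations of localized patterns on ring lattices.
\newblock arXiv:2105.02380, 2021.

\end{thebibliography}

\end{document}
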